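# A Local Second Law and Contact Discontinuities for a Hamiltonian Chain with Heat Baths and Weak Conservative Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chain of $N$ anharmonic oscillators in hyperbolic scaling, pulled at one end and coupled to Langevin heat baths at both ends. The dynamics is perturbed by a noise that conserves length, momentum and energy. Its intensity may vanish as $N\to\infty$, and its range may diverge arbitrarily slowly. We prove a local second law, valid before and after shocks: the Gibbs entropy of almost any macroscopic segment cannot decrease by an amount of order $N$, except by giving heat to a bath. We deduce convergence to solutions of the Euler system with contact discontinuities. No regularity in space is required of the temperature, and the temperatures of the baths disappear in the limit.

## 1. Introduction

This paper derives discontinuous solutions of the Euler system from a Hamiltonian dynamics with a weak noise. The system is a chain of $N$ oscillators, fixed on the left and pulled on the right. Its initial temperature may jump, as when a hot body is joined to a cold one. Its ends may also touch heat baths whose temperatures are unrelated to that of the chain.

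On the hyperbolic scale no heat should be exchanged in either situation. A jump of temperature should persist as a *contact discontinuity*, which sound waves can cross. A bath should create only a boundary layer.

The Euler equations were obtained by Olla, Varadhan and Yau [OVY] for a gas with weak noise and a modified kinetic energy. Even and Olla [EO] obtained them for a chain with a boundary force. Both papers use Yau's relative entropy method [Y], which rests on three conditions:

A) the dynamics produces local equilibrium;

B) the macroscopic solution is smooth;

C) the entropy exchanged through the boundary is known.

Condition A is provided by the noise (cf. [FFL]), and we also use a noise for this purpose.

Condition B enters through a Gronwall constant that contains the gradient of the inverse temperature. For the partial differential equations one can avoid this gradient by weighting the relative entropy of Dafermos and DiPerna [Da, Di] with the temperature (cf. [CFL, SV]). That argument needs a *local* entropy inequality, whereas the microscopic method provides only a global one. The global inequality does not forbid, for instance, that heat be turned into sound on the hot side of a jump and dissipated on the cold side.

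Condition C is verified in [EO] by the following observation. A boundary force preserves Lebesgue measure, whatever its dependence on time, so it performs work but carries no entropy. With a heat bath the entropy exchange is no longer known in advance.

We apply the observation of [EO] to segments of the chain, regarding the rest of the chain as a boundary force. This force is random and correlated with the segment, so it can carry entropy. We show that the amount carried is $o(N)$. The resulting local second law removes the smoothness assumption on the temperature, and it bounds the heat supplied by the baths.

Estimating an entropy flux by a Dirichlet form is an idea of Holley and Stroock [HS] and of Fritz [F1]. Entropies of blocks were used for the asymmetric exclusion process by Kosygina [Ko] and Varadhan [V]. The additional difficulty here comes from cold regions: the flux contains the local inverse temperature, whose moments are not controlled. We deal with it by adjoining to the segment a noisy measurement of the mean and of the thermal amplitude of the neighbouring particles. All the estimates then become independent of the temperature scale.

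The closest results beyond the smooth regime are those of Fritz [F2] and of Marchesani and Olla [MO]. They concern isothermal chains with an artificial viscosity much larger than $\sqrt N$, and the limits are weak solutions not known to be unique. Heat baths have been studied on longer time scales for harmonic chains [KO]. Different methods apply to the integrable Toda lattice [AN] and to Riemann problems for the Boltzmann equation [CKK]. We know of no earlier derivation of a local entropy inequality, or of a discontinuous solution of the full Euler system, for an anharmonic chain with weak conservative noise.

Our result has three limitations. The potential is uniformly convex. The noise has a slowly diverging range and acts on both stretches and momenta (a noise acting on both is also used in [OS]), so the velocity exchanges of [EO] are not covered. Finally, although the second law holds for all times, we do not identify the limit after a shock. One entropy inequality need not suffice for that (cf. [Kr]).

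## 2. The Model and the Main Theorem

The state of oscillator $i\in\{1,\dots,N\}$ is $z_i=(r_i,p_i)\in\mathbb R^2$, where $r_i$ is the stretch of the $i$-th spring and $p_i$ is the momentum. Put
$$e(z)=\tfrac12p^2+V(r),\qquad H=\sum_{i=1}^N e(z_i).$$
We assume that $V\ge0$ is smooth and that
$$\inf V''>0,\qquad \sup|V^{(j)}|<\infty\quad (j\ge2).\tag{2.1}$$

In macroscopic time $t\in[0,t_*]$ the generator is $N(L+\gamma S+B)$. The Liouville operator is
$$L=\sum_{i=1}^N(p_i-p_{i-1})\partial_{r_i}+\sum_{i=1}^N\big(V'(r_{i+1})-V'(r_i)\big)\partial_{p_i},$$
where $p_0=0$ and $V'(r_{N+1})$ stands for a given force $\tau(t)$ of class $C^1$. The baths are described by
$$B=\lambda_-\big(T_-\partial_{p_1}^2-p_1\partial_{p_1}\big)+\lambda_+\big(T_+\partial_{p_N}^2-p_N\partial_{p_N}\big),\qquad \lambda_\pm\ge0,\ T_\pm>0.$$

To define the noise, let $N=Jn$ and divide the chain into consecutive *cells* $C_1,\dots,C_J$ of $n$ sites. The sets $W_k=C_k\cup C_{k+1}$ are called *windows*. For a window $W$ define $w\in(\mathbb R^2)^W$ by
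$$w_i=\nabla e(z_i)-\frac1{2n}\sum_{j\in W}\nabla e(z_j).$$
A vector $X\in(\mathbb R^2)^W$ is *tangent* if $\sum_iX_i=0$ and $X\cdot w=0$. Let $\Pi$ be the orthogonal projection on tangent vectors, and set
$$S=\sum_{k=1}^{J-1}S_{W_k},\qquad S_W\phi=\operatorname{div}\big(|w|^2\,\Pi\nabla\phi\big).$$
Equivalently, $S_W$ is the sum of the squares of the smooth divergence-free fields
$$(u_\alpha\cdot w)\partial_{u_\beta}-(u_\beta\cdot w)\partial_{u_\alpha},\qquad \alpha<\beta,$$
where $(u_\alpha)$ is an orthonormal basis of the vectors with zero sum. It conserves the length, momentum and energy of $W$. For $V(r)=r^2/2$ it generates Brownian motion on a sphere.

We assume that, as $N\to\infty$,
$$n\to\infty,\qquad \frac n{N\gamma}\to0,\qquad \frac{\gamma n^5}N\to0.\tag{2.2}$$
For example, $n$ may be of order $\log\log N$ and $\gamma=N^{-0.99}$.

For $b=(b_1,b_2)\in\mathbb R^2$ and $\theta>0$, the Gibbs measure with tension $b_1$, velocity $b_2$ and temperature $\theta$ is
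$$\nu_{b,\theta}(dz)=\exp\Big(\frac{b\cdot z-e(z)}\theta-\Theta(b,\theta)\Big)dz.$$
Under this measure $\nabla e$ has mean $b$. The thermodynamic entropy is
$$s(z,E)=\inf_{b,\theta}\ell_{b,\theta}(z,E),\qquad \ell_{b,\theta}(z,E)=\frac{E-b\cdot z}{\theta}+\Theta(b,\theta).$$

We recall some standard facts on exponential families. The means of $(z,e)$ give a diffeomorphism from the parameters $(b,\theta)$ onto $\mathcal U=\{(z,E):E>e(z)\}$. On $\mathcal U$ the function $s$ is the entropy of the corresponding Gibbs measure. It is smooth, has negative definite Hessian, and satisfies $\theta\,ds=dE-b\cdot dz$. Comparison with a Gaussian gives $s\le C+\log(E-e(z))$, and $s=-\infty$ on $\partial\mathcal U$. The internal energy $U=E-p^2/2$, the tension $P$ and the temperature are smooth functions of $(r,s)\in\mathbb R^2$, with $\partial_rU=P$ and $\partial_sU=\theta$.

The Euler system in Lagrangian coordinates $x\in[0,1]$ is
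$$\partial_tr=\partial_xv,\qquad\partial_tv=\partial_xP,\qquad\partial_t\big(U+\tfrac12v^2\big)=\partial_x(vP).\tag{2.3}$$
We call $(\bar r,\bar v,s_0)$ a *contact solution* on $[0,t_*]$ if $s_0\in L^\infty(0,1)$, $\bar r$ is bounded, the functions $\bar v$ and $\bar\tau=P(\bar r,s_0)$ are Lipschitz in $(t,x)$, and
$$\begin{gathered}\bar r(t,\cdot)=\bar r(0,\cdot)+\int_0^t\partial_x\bar v\,dt',\qquad \partial_t\bar v=\partial_x\bar\tau,\\ \bar v(t,0)=0,\qquad \bar\tau(t,1)=\tau(t)-\lambda_+\bar v(t,1).\end{gathered}\tag{2.4}$$
Write $\bar U=U(\bar r,s_0)$ and $\bar\theta=\theta(\bar r,s_0)$, and put
$$\bar z=(\bar r,\bar v),\qquad \bar b=(\bar\tau,\bar v),\qquad \bar E=\bar U+\tfrac12\bar v^2.$$
Almost everywhere we have
$$\partial_t\bar U=\bar\tau\,\partial_x\bar v,\qquad\partial_t\bar\tau=\partial_rP(\bar r,s_0)\,\partial_x\bar v.\tag{2.5}$$
Thus a contact solution is a weak solution of (2.3). Its stretch, energy and temperature may be discontinuous in $x$.

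The process starts from a local Gibbs measure $\prod_i\nu_{b_i,\theta_i}$. The parameters may depend on $N$, but they stay in a fixed compact subset of $\mathbb R^2\times(0,\infty)$. We denote by $f_t$ the density at time $t$.

We write $\hat z=(\hat r,\hat p)$, $\hat e$ and $\hat\tau$ for the averages of $z_i$, $e(z_i)$ and $V'(r_i)$ over a cell. These averages, like the initial parameters, are regarded as step functions of $x=i/N$.

**Theorem 2.1 (Main Theorem).** *Assume (2.1) and (2.2). Let $(\bar r,\bar v,s_0)$ be a contact solution on $[0,t_*]$, and suppose that the initial parameters converge in $L^1(0,1)$ to $(\bar b,\bar\theta)(0,\cdot)$. Then, for every $t\le t_*$,*
$$\lim_{N\to\infty}\mathbb E\int_0^1\big(|\hat z-\bar z|+|\hat e-\bar E|\big)(t,x)\,dx=0.$$

The second result does not refer to any solution of (2.3). Let $\operatorname{Ent}$ denote the differential entropy $-\int f\log f$. Let $\operatorname{Ent}_{k,l}(t)$ be the entropy of the marginal of $f_t$ on $C_{k+1}\cup\dots\cup C_l$. The heat received from the baths, measured in the frame of the mean velocity of the end particle, is
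$$\begin{aligned}Q_-(t_1,t_2)&=N\lambda_-\int_{t_1}^{t_2}(T_--\operatorname{Var}p_1)\,dt,\\ Q_+(t_1,t_2)&=N\lambda_+\int_{t_1}^{t_2}(T_+-\operatorname{Var}p_N)\,dt.\end{aligned}$$

**Theorem 2.2 (Local second law).** *Assume (2.1) and (2.2). Let $t_*$ be arbitrary, $0\le t_1\le t_2\le t_*$, and $\mathcal J=\{0,2,3,\dots,J-2,J\}$. For large $N$ there are numbers $\varepsilon_k\ge0$, $k\in\mathcal J$, with $\varepsilon_0=\varepsilon_J=0$ and*
$$\frac1J\sum_k\varepsilon_k\le C\Big[n^{-1/2}+\Big(\frac n{N\gamma}\Big)^{1/2}+\Big(\frac{\gamma n^5}N\Big)^{1/2}\Big],\tag{2.6}$$
*such that, for all $k<l$ in $\mathcal J$,*
$$\operatorname{Ent}_{k,l}(t_2)-\operatorname{Ent}_{k,l}(t_1)\ge\mathbf 1_{k=0}\frac{Q_-(t_1,t_2)}{T_-}+\mathbf 1_{l=J}\frac{Q_+(t_1,t_2)}{T_+}-N(\varepsilon_k+\varepsilon_l).$$

**Remark 2.3.** For constant $\tau$, the choice $\bar v=0$, $\bar\tau=\tau$ gives a contact solution for all times, with any measurable temperature profile bounded away from $0$ and $\infty$. For piecewise smooth $s_0$, the system (2.4) is a transmission problem across the jumps of $s_0$. Its short-time theory for compatible data is classical [LY].

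**Remark 2.4.** The baths enter the limit only through the friction $\lambda_+\bar v(t,1)$ at the moving end. For $\lambda_+=0$ the boundary conditions are those of [EO].

## 3. The Hydrodynamic Limit

Constants $c,C>0$ do not depend on $N$, $n$ or $\gamma$, and $n$ is assumed large. For a window $W$, and for a cell, put
$$\mathcal F_W=|w|\,|\Pi\nabla\log f_t|,\qquad D_k(t)=\mathbb E\,\mathcal F_{W_k}^2,\qquad a=\big(\hat e-e(\hat z)\big)^{1/2}.$$
We call $a$ the *amplitude* of the cell. Lemma 3.8 below shows that, for $t\le t_*$,
$$\mathbb E H\le CN,\qquad\gamma\int_0^{t_*}\sum_kD_k\,dt\le C,\qquad\sum_k\mathbb E|\log a_k|\le CN.\tag{3.1}$$

### 3.1 The Relative Entropy

Let $s^M=\max(s,-M)$ and $\Delta=|\hat z-\bar z|+|\hat e-\bar E|$. Define
$$h=\hat e-\bar E-\bar b\cdot(\hat z-\bar z)-\bar\theta\,\big(s^M(\hat z,\hat e)-s_0\big),\qquad\mathcal H_N(t)=\mathbb E\int_0^1h\,dx.$$
When $s(\hat z,\hat e)\ge-M$, the function $h$ is $\bar\theta$ times the relative entropy of the Gibbs measure with means $(\hat z,\hat e)$ with respect to $\nu_{\bar b,\bar\theta}$.

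The values of $(\bar z,\bar E)$ lie in a compact subset of $\mathcal U$. We fix $M$ so large that $s>-M$ near this set and
$$h\ge c\min(\Delta^2,\Delta).\tag{3.2}$$
This is possible because $h$ is the minimum of two expressions. The one containing $s$ is convex and has a nondegenerate minimum $0$ at $(\bar z,\bar E)$. The one containing $-M$ is at least $\hat e/2+\bar\theta M-C$.

By (3.2), Theorem 2.1 is a consequence of the next statement.

**Theorem 3.1 (Relative entropy).** *Under the assumptions of Theorem 2.1, $\mathcal H_N(t)\to0$ for every $t\le t_*$.*

The local second law enters the proof through the following lemma. Put
$$\Sigma_N(t,x)=\mathbb E\,s^M(\hat z,\hat e)-s_0(x).$$
Since $-M\le s^M\le C+\log(1+\hat e)$, the functions $\Sigma_N(t,\cdot)$ are uniformly bounded in $L^2(0,1)$.

**Lemma 3.2.** *Suppose that the initial parameters converge in $L^1$, and let $s_0$ be the entropy profile of their limit. For every $t$ and every bounded $\varphi\ge0$,*
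$$\liminf_{N}\int_0^1\varphi\,\Sigma_N(t,x)\,dx\ge0,\qquad\limsup_N\frac{Q_\pm(0,t)}N\le0.$$

*Proof.* Given $\epsilon>0$, there is a finite set $\mathcal A$ of parameters such that
$$s_{\mathcal A}:=\min_{\mathcal A}\ell_{b,\theta}\le s^M+2\epsilon(1+E)\quad\text{on }\overline{\mathcal U}.$$
For large $E$ it is enough to use $(b,\theta)=(0,1/\epsilon)$. On the remaining compact set, use the continuity of $s^M$ and a finite covering.

Each $\exp(-n\ell_{b,\theta}(\hat z,\hat e))$ is a probability density on a cell, so $\int e^{-ns_{\mathcal A}(\hat z,\hat e)}\le|\mathcal A|$. By the Gibbs inequality, the entropy of a cell is at most $n\,\mathbb E s_{\mathcal A}+\log|\mathcal A|$. Subadditivity and (3.1) then give
$$\frac1N\operatorname{Ent}_{k,l}(t)\le\int_{k/J}^{l/J}\mathbb E s^M\,dx+C\epsilon+\frac{\log|\mathcal A|}n.$$

Let $0<x_1<x_2<1$. By (2.6) we can choose $k/J\to x_1$ and $l/J\to x_2$ with $\varepsilon_k+\varepsilon_l\to0$. Since $N^{-1}\operatorname{Ent}_{k,l}(0)\to\int_{x_1}^{x_2}s_0$, Theorem 2.2 proves the first claim for $\varphi=\mathbf 1_{[x_1,x_2]}$. The general case follows by approximation in $L^2$.

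For the second claim take $k=0$ and $l/J\to\delta\in(0,1/2)$, with $\varepsilon_l\to0$. Comparison with a Gaussian and (3.1) give $\operatorname{Ent}_{0,l}(t)\le C\delta N\log(1/\delta)$, while $\operatorname{Ent}_{0,l}(0)\ge-C\delta N$. Hence $\limsup Q_-/N\le C\delta\log(1/\delta)$, and we let $\delta\to0$. The right end is treated in the same way. ∎

This lemma holds for every $M$ and does not use a macroscopic solution. So if the cell averages converge in probability to any limit, with or without shocks, the entropy of that limit is at least $s_0(x)$ at almost every material point.

### 3.2 Time Evolution of the Relative Entropy

It is convenient to differentiate only the part of $\mathcal H_N$ that is linear in the conserved quantities:
$$\mathcal E_N(t)=\mathbb E\int_0^1\big[\hat e-\bar E-\bar b\cdot(\hat z-\bar z)\big]dx=\mathcal H_N(t)+\int_0^1\bar\theta\,\Sigma_N\,dx.\tag{3.3}$$
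The assumption on the initial parameters gives $\mathcal E_N(0)\to0$.

**Lemma 3.3.** *For every $t\le t_*$,*
$$\mathcal E_N(t)\le\int_0^t\!\!\int_0^1\partial_x\bar v\;\mathbb E\big[\hat\tau-\bar\tau-\partial_rP(\bar r,s_0)(\hat r-\bar r)\big]dx\,dt'+o(1).$$

*Proof.* Let $(\tau_i,v_i)$ be the average of $\bar b$ over $[(i-1)/N,i/N]$. Put $v_0=0$ and $\phi=\sum_i(\tau_ir_i+v_ip_i)$. Up to an error $O(n/N)$,
$$\mathcal E_N=\frac1N\mathbb E[H-\phi]+\int_0^1\big(\bar\tau\bar r+\tfrac12\bar v^2-\bar U\big)dx.$$
By (2.4) and (2.5), the time derivative of the last integral is
$$(\bar v\bar\tau)(t,1)+\int_0^1(\bar r\,\partial_t\bar\tau-\bar\tau\,\partial_x\bar v)\,dx.\tag{3.4}$$

A summation by parts gives
$$L(H-\phi)=\sum_{i=1}^N(v_i-v_{i-1})V'(r_i)+\sum_{i<N}(\tau_{i+1}-\tau_i)p_i+(\tau-\tau_N)p_N-\tau v_N.$$
We also have
$$B(H-\phi)=\lambda_-(T_--p_1^2+v_1p_1)+\lambda_+(T_+-p_N^2+v_Np_N).$$
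Collect the boundary terms of these two expressions and of (3.4). Use the boundary conditions in (2.4) and the bound $\mathbb E|p_i|\le C\sqrt N$. Up to $O(N^{-1/2})$, their expectation is
$$\lambda_-\big(T_--\mathbb Ep_1^2\big)+\lambda_+\big(T_+-\mathbb E(p_N-\bar v(t,1))^2\big).$$
The time integral of this expression is at most $(Q_-+Q_+)/N$, whose upper limit is nonpositive by Lemma 3.2.

For the noise, $SH=0$. On each window $|\Pi\nabla\phi|\le Cn^{3/2}/N$, because $\Pi$ annihilates constant vectors. Also $\sum_W\mathbb E|w|^2\le CN$. Integration by parts, the Schwarz inequality and (3.1) give
$$\gamma\int_0^t|\mathbb E\,S\phi|\,dt'\le C(\gamma n^3/N)^{1/2}\to0.$$

It remains to treat the bulk terms, including $-N^{-1}\partial_t\phi$. The step functions $N(v_i-v_{i-1})$, $N(\tau_{i+1}-\tau_i)$, $\partial_tv_i$ and $\partial_t\tau_i$ converge in $L^2(dt\,dx)$ to the corresponding derivatives of $\bar v$ and $\bar\tau$. So do the cell averages of those derivatives. Since $\mathbb E\sum_i|z_i|^2\le CN$, the bulk terms and the integral in (3.4) contribute
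$$\int_0^t\!\!\int_0^1\mathbb E\big[\partial_x\bar v\,(\hat\tau-\bar\tau)+(\partial_x\bar\tau-\partial_t\bar v)\hat p-\partial_t\bar\tau\,(\hat r-\bar r)\big]dx\,dt'+o(1).$$
We conclude by (2.4) and (2.5). ∎

The next result is proved in Section 3.4.

**Theorem 3.4 (The one block estimate).** *For every compact set $\mathcal K\subset\mathcal U$,*
$$\lim_{N\to\infty}\int_0^{t_*}\!\!\int_0^1\mathbb E\Big[\mathbf 1_{\mathcal K}(\hat z,\hat e)\,\big|\hat\tau-P(\hat r,s(\hat z,\hat e))\big|\Big]dx\,dt=0.$$

*Proof of Theorem 3.1.* Choose $\delta_0>0$ so small that $\Delta\le\delta_0$ forces $(\hat z,\hat e)$ into a fixed compact set $\mathcal K\subset\mathcal U$ on which $s>-M$. With the derivatives of $P$ evaluated at $(\bar r,s_0)$, we claim that
$$\big|\hat\tau-\bar\tau-\partial_rP\,(\hat r-\bar r)-\partial_sP\,(s^M-s_0)\big|\le Ch+\mathbf 1_{\mathcal K}\,|\hat\tau-P(\hat r,s)|.$$
For $\Delta\le\delta_0$ this is Taylor's formula together with (3.2). For $\Delta>\delta_0$ the left side is at most $C(1+\hat e)\le Ch$.

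Lemma 3.3 and Theorem 3.4 now give
$$\mathcal E_N(t)\le C\int_0^t\mathcal H_N\,dt'+\int_0^t\!\!\int_0^1\partial_x\bar v\,\partial_sP\;\Sigma_N\,dx\,dt'+o(1).$$
Enlarge $C$ so that $\varphi=C\bar\theta-\partial_x\bar v\,\partial_sP$ is nonnegative. Apply Lemma 3.2 to $\varphi(t',\cdot)$ for almost every $t'$, and use Fatou's lemma and (3.3). We obtain
$$\mathcal E_N(t)\le C\int_0^t\mathcal E_N\,dt'+o(1).$$

The functions $\mathcal E_N$ are uniformly bounded, and $\liminf\mathcal E_N(t)\ge0$ by (3.3) and Lemma 3.2. Gronwall's inequality applied to $\limsup\mathcal E_N$ gives $\mathcal E_N(t)\to0$. One more application of (3.3) and Lemma 3.2 gives $\mathcal H_N(t)\to0$. ∎

### 3.3 The Local Second Law (Theorem 2.2)

#### 3.3.1 Tangent vector fields

We write $X\phi=X\cdot\nabla\phi$, and $\|\cdot\|$ for the norm in $L^2(\mathbb P)$. A tangent field $Z$ on a window $W$ satisfies
$$|Z\log f|\le|Z|\,\mathcal F_W/|w|.\tag{3.5}$$

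Fix a cell $R$, with mean $\hat z$ and amplitude $a$. Define its mean force, its temperature and its dilation field by
$$\hat b=\frac1n\sum_{i\in R}\nabla e(z_i),\qquad\vartheta=\frac1{2(n-1)}\sum_{i\in R}(z_i-\hat z)\cdot\nabla e(z_i),\qquad\Lambda=\sum_{i\in R}(z_i-\hat z)\cdot\partial_{z_i}.$$
By (2.1), the quantities $a^2$, $\vartheta$ and $n^{-1}\sum_R|z_i-\hat z|^2$ are comparable. In particular $|z_i-\hat z|\le C\sqrt n\,a$ for $i\in R$, and $|\hat b-\nabla e(\hat z)|\le Ca$. Direct differentiation gives
$$\begin{gathered}|\partial_{z_i}\vartheta|\le C\,\frac{|z_i-\hat z|+a}n,\qquad|\Lambda\vartheta|\le Ca^2,\qquad|\Lambda\hat b|\le Ca,\\ |X\hat z|+|Xa|\le C|X|\quad\text{for every vector }X.\end{gathered}\tag{3.6}$$

The field $\Lambda$ preserves $\hat z$ and has divergence $2(n-1)$. Hence $\Lambda'=\Lambda/(2(n-1)\vartheta)$ satisfies, for any function $\kappa$,
$$\Lambda'H=1,\qquad|\Lambda'|\le\frac C{\sqrt n\,a},\qquad\operatorname{div}(\kappa\Lambda')=\frac\kappa\vartheta+O\Big(\frac{|\kappa|+|\Lambda\kappa|}{na^2}\Big).\tag{3.7}$$
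Finally, $\nabla e$ is bi-Lipschitz. So for any window $W\supset R$ and any $m\in\mathbb R^2$,
$$c\sum_{i\in W}|z_i-\hat z|^2\le|w|^2\le C\sum_{i\in W}|z_i-m|^2,\qquad|w|\ge c\sqrt n\,a.\tag{3.8}$$

The next lemma is a Hardy inequality. It says that a cell is rarely much colder than its neighbour.

**Lemma 3.5.** *Let $W\supset R$ be a window and $D=\mathbb E\mathcal F_W^2$. For nonempty $A\subset W\setminus R$ put $d_A=|A|^{-1}\sum_{i\in A}\nabla e(z_i)-\hat b$. Then*
$$\|d_A/a\|^2\le C\big(|A|^{-1}+D\big),\qquad\|\,|w|/a\,\|^2\le Cn(1+D).$$

*Proof.* Write $d=d_A$. Let $Z_0$ be equal to $d/|A|$ at each site of $A$, to $-d/n$ at each site of $R$, and to zero elsewhere. Its components sum to zero and $Z_0H=|d|^2$. Therefore $Z=Z_0-|d|^2\Lambda'$ is tangent.

We have $\operatorname{div}Z_0\le C/|A|$ and $|\Lambda|d|^2|\le C|d|a$. By (3.7), for large $n$,
$$\operatorname{div}Z\le C/|A|-c\,|d|^2/a^2.$$
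Moreover $|Z|\le C|d|(a+|d|)/a$ and $|w|\ge c(a+|d|)$, so $|Z|/|w|\le C|d|/a$. The identity $\mathbb E\operatorname{div}Z=-\mathbb E\,Z\log f$ and (3.5) give
$$c\,\|d/a\|^2\le C/|A|+C\|d/a\|\sqrt D.$$
This proves the first bound. The second follows from $|w|^2\le Cna^2+\sum_{i\in W\setminus R}|d_{\{i\}}|^2$. ∎

#### 3.3.2 A noisy measurement of the neighbouring cell

Fix a segment $I=C_{k+1}\cup\dots\cup C_l$ with $k,l\in\mathcal J$. An end of $I$ that is not an end of the chain is called a *cut*. At a cut, let $R^-$ be the adjacent cell inside $I$, let $R$ be the adjacent cell outside $I$, and let $R^+$ be the cell beyond $R$. By the definition of $\mathcal J$, the cell $R^+$ exists and the baths do not act on $R$.

Let $(\eta,\zeta)\in\mathbb R^2\times\mathbb R$ be independent of the process, with density
$$\chi(\eta,\zeta)=\text{const}\cdot(1+|\eta|^2)^{-6}(\cosh\zeta)^{-9}.$$
Then $\omega=(1+|\eta|)e^{|\zeta|}$ has a finite eighth moment. The *label* of the cut is $Y=(m,\sigma)$, where
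$$\sigma=ae^\zeta,\qquad m=\hat z+\sigma\eta,$$
and $\hat z$, $a$ refer to $R$. Note that
$$a\le\omega\sigma,\qquad\sigma+|m-\hat z|\le\omega a,\qquad |m-\hat z|\le\omega\sigma.$$
Given the configuration, the density of $Y$ with respect to $\sigma^{-3}dm\,d\sigma$ is
$$K(Y|z)=\chi\Big(\frac{m-\hat z}\sigma,\log\frac\sigma a\Big).$$
The choice of $\chi$ ensures that
$$\sigma|\partial_m\log K|+\sigma|\partial_\sigma\log K|+\sigma|\partial_{\hat z}\log K|+a|\partial_a\log K|\le C.\tag{3.9}$$

If there are two cuts, we use independent labels. Let $O$ consist of $z_I$ and the labels, and let $g$ be its density. It is obtained by integrating $f$ times the kernels $K$ over the variables outside $I$. By (3.9),
$$\sigma|\partial_m\log g|+\sigma|\partial_\sigma\log g|\le C.\tag{3.10}$$

Let $Z$ be a field on $W=R^-\cup R$ whose components on $R^-$ form a constant vector $u$. Integration by parts in the variables of $R$ gives
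$$u\cdot\nabla\log g=\mathbb E\big[\operatorname{div}Z+Z\log f+Z\log K\,\big|\,O\big].\tag{3.11}$$
In the term $Z\log K$ the label is held fixed.

**Lemma 3.6.** *Let $W=R^-\cup R$, $\mathcal F=\mathcal F_W$ and $D=\mathbb E\mathcal F^2$.*

*(i) For $j\in R^-$, $\;\|\sigma\,\partial_{z_j}\log g\|\le C(1+\sqrt D)$.*

*(ii) For $i\in R$, $\;\|\sigma^{-1}\mathbb E[\nabla e(z_i)-\hat b\,|\,O]\|\le Cn^{-1/2}(1+\sqrt D)$.*

*(iii) There is a function $\Gamma(O)$ with $\|\Gamma\|\le Cn(1+\sqrt D)$ such that the following holds. If $X$ is tangent and $|X|\le|w|$, its restriction $X^-$ to $R^-$ satisfies $|X^-\cdot\nabla\log g|\le Cn\omega^2\,\Gamma$.*

*Proof.* For a constant vector $u$ on $R^-$ put
$$\kappa=\sum_{i\in R^-}u_i\cdot(\nabla e(z_i)-\hat b),\qquad\mathcal N(u)=|u|+|\kappa|/a.$$
Let $Z_0$ equal $u$ on $R^-$ and $-n^{-1}\sum_ju_j$ at each site of $R$. Then $Z=Z_0-\kappa\Lambda'$ is tangent. By (3.6) and (3.7), $|Z|\le C\mathcal N$ and $|\operatorname{div}Z|\le C\mathcal N/a$. By (3.6) and (3.9), $|Z\log K|\le C\omega\mathcal N/a$. Thus (3.5) and (3.11) give
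$$|u\cdot\nabla\log g|\le C\,\mathbb E\Big[\mathcal N(u)\Big(\frac\omega a+\frac{\mathcal F}{|w|}\Big)\Big|\,O\Big].\tag{3.12}$$

(i) If $u$ is a unit vector supported at $j$, then $\mathcal N\le1+|d_{\{j\}}|/a\le C|w|/a$. Since $\sigma$ is a function of $O$ and $\sigma\le\omega a$,
$$\sigma|u\cdot\nabla\log g|\le C\,\mathbb E\big[\omega^2(1+|d_{\{j\}}|/a+\mathcal F)\,\big|\,O\big].$$
The claim follows from Jensen's inequality, the independence of $\omega$ and $z$, and Lemma 3.5.

(ii) For a unit vector $\xi\in\mathbb R^2$ put $\kappa=\xi\cdot(\nabla e(z_i)-\hat b)$. Consider the field on $R$ given by
$$Z_j=\vartheta\Big(\delta_{ij}-\frac1n\Big)\xi-\frac{\kappa\,(z_j-\hat z)}{2(n-1)}.$$
It preserves $\hat z$ and $\hat e$, so it is tangent and $Z\log K=0$. By (3.6), $\operatorname{div}Z=-\kappa+O(a/\sqrt n)$ and $|Z|\le Ca^2$. Formula (3.11) with $u=0$, together with (3.5) and (3.8), gives
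$$|\mathbb E[\kappa\,|\,O]|\le Cn^{-1/2}\,\mathbb E[a(1+\mathcal F)\,|\,O].$$
Divide by $\sigma$ and use $a\le\omega\sigma$.

(iii) The quantity $G=\sigma+(\sum_{i\in R^-}|z_i-m|^2)^{1/2}$ is a function of $O$. We have $\sum_{i\in R}|z_i-m|^2\le Cn\omega^2\sigma^2$, so (3.8) gives
$$G\le C\omega|w|,\qquad|w|\le C\sqrt n\,\omega G.$$
Consider the following set, which also depends only on $O$:
$$\mathcal B=\Big\{u:\ |u|\le G,\ \ \Big|\sum_{i\in R^-}u_i\cdot(\nabla e(z_i)-\nabla e(m))\Big|\le\sigma G\Big\}.$$
Since $|\hat b-\nabla e(m)|\le C\omega\sigma$, every $u\in\mathcal B$ satisfies $|\kappa|\le C\sqrt n\,\omega\sigma G$. Hence $\mathcal N(u)\le C\sqrt n\,\omega^3|w|$. By (3.12),
$$\sup_{u\in\mathcal B}|u\cdot\nabla\log g|\le\Gamma:=C\sqrt n\;\mathbb E\big[\omega^4(|w|/a+\mathcal F)\,\big|\,O\big].$$
Lemma 3.5 gives the stated bound on $\|\Gamma\|$.

If $X$ is tangent, then $\sum_{i\in W}X_i\cdot(\nabla e(z_i)-\nabla e(m))=0$. The sum over $R^-$ is therefore opposite to the sum over $R$. For $|X|\le|w|$ the latter is at most $C|w|\sqrt n\,\omega\sigma\le Cn\omega^2\sigma G$ in absolute value. Thus $X^-\in Cn\omega^2\mathcal B$, which proves (iii). ∎

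#### 3.3.3 The entropy flux through a cut

For $2\le k\le J-2$ put
$$\mathcal D_k=D_{k-1}+D_k+D_{k+1},\qquad\Phi_k=n^{-1/2}+(1+\gamma n^2)\big(\sqrt{\mathcal D_k}+\mathcal D_k\big).$$
Put also $\Phi_0=\Phi_J=0$.

**Lemma 3.7.** *The entropy of $O$ satisfies*
$$\frac1N\frac d{dt}\operatorname{Ent}(O)\ge\mathbf 1_{k=0}\,\lambda_-\Big(1-\frac{\operatorname{Var}p_1}{T_-}\Big)+\mathbf 1_{l=J}\,\lambda_+\Big(1-\frac{\operatorname{Var}p_N}{T_+}\Big)-C(\Phi_k+\Phi_l).$$

*Proof.* Regard $\psi=\log g(O)$ as a function of the configuration, with the variables $(\eta,\zeta)$ fixed. Then
$$-\frac1N\frac d{dt}\operatorname{Ent}(O)=\mathbb E\,(L+\gamma S+B)\psi.$$
A vector field $X$ acts on $\psi$ through $z_I$ and through the labels. A label moves according to $X\sigma=\sigma\,Xa/a$ and $Xm=X\hat z+\eta\,X\sigma$. By (3.10), its contribution to $X\psi$ is bounded by
$$C\omega\,\frac{|X\hat z|+|Xa|}a.\tag{3.13}$$

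*The action of $L$ on $z_I$.* Let $j=ln$. At a right cut, the variables outside $I$ enter only through the force $V'(r_{j+1})$ on $p_j$. Replace this force by the average of $V'(r_i)$ over $R^-$. At a left cut, replace the outer momentum $p_{kn}$ by the average of $p_i$ over the corresponding cell $R^-$.

After these replacements we have a vector field that depends only on $z_I$. It is divergence free, since its $r$-components depend only on $p$ and its $p$-components only on $r$. It therefore contributes zero. This is the observation of [EO], applied to the segment.

Let $\hat b^-$ be the average of $\nabla e$ over $R^-$. The remainder at either cut is the expectation of a component of $\nabla e(z_i)-\hat b^-$, with $i\in R$, times a first derivative of $\log g$ at a site of $R^-$. Condition on $O$ and write
$$\nabla e(z_i)-\hat b^-=(\nabla e(z_i)-\hat b)+(\hat b-\hat b^-).$$
Apply Lemma 3.6(i) and (ii), and Lemma 3.5 with $A=R^-$. The remainder is at most
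$$C(1+\sqrt D)\big(n^{-1/2}+\sqrt D\big),$$
where $D$ belongs to the window containing the cut.

*The action of $L$ on a label.* Write $R=\{j+1,\dots,j+n\}$, $\pi_i=p_i-\hat p$ and $\alpha_i=V'(r_i)-V'(\hat r)$. The sums over $R$ telescope:
$$nL\hat z=(\pi_{j+n}-\pi_j,\ \alpha_{j+n+1}-\alpha_{j+1}),\qquad nL(a^2)=\pi_{j+n}\alpha_{j+n+1}-\pi_j\alpha_{j+1}.$$
In each product one factor belongs to a site of $R$, and is at most $C\sqrt n\,a$. Hence
$$\frac{|L\hat z|+|La|}a\le\frac C{\sqrt n}\Big(1+\frac{|d_{\{j\}}|+|d_{\{j+n+1\}}|}a\Big).$$
By (3.13) and Lemma 3.5, this contributes at most $Cn^{-1/2}(1+\sqrt{\mathcal D})$, where $\mathcal D$ is $\mathcal D_k$ or $\mathcal D_l$ according to the cut.

*The noise.* For each window,
$$\mathbb E\,S_W\psi=-\mathbb E\big[|w|^2\,\Pi\nabla\log f\cdot\Pi\nabla\psi\big].$$
If $W\subset I$, conditioning on $O$ turns this into $-\mathbb E[|w|^2|\Pi\nabla\log g|^2]\le0$. A window that meets neither $I$ nor a labelled cell contributes zero. Two windows remain at each cut.

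For $W=R^-\cup R$, Lemma 3.6(iii), (3.6) and (3.13) give
$$|w|\,|\Pi\nabla\psi|\le Cn\omega^2\Gamma+C\omega|w|/a.$$
For $W=R\cup R^+$ only the last term is present. Since $\omega$ is independent of $\mathcal F_W$ and of $|w|/a$, the Schwarz inequality and Lemmas 3.5 and 3.6 give, for both windows,
$$|\mathbb E\,S_W\psi|\le Cn^2\big(\sqrt{\mathcal D}+\mathcal D\big).$$

*The baths.* If $k=0$, the left bath contributes $\lambda_-(1-T_-\mathcal I)$, where $\mathcal I=\mathbb E|\partial_{p_1}\log g|^2$. The Cramér–Rao inequality gives
$$\mathcal I\ge\frac1{\operatorname{Var}p_1}\ge\frac2{T_-}-\frac{\operatorname{Var}p_1}{T_-^2}.$$
The contribution is therefore at most $-\lambda_-(1-\operatorname{Var}p_1/T_-)$. If $k>0$, the left bath does not act on $O$. The right bath is treated in the same way, and summing the four contributions proves the lemma. ∎

*Proof of Theorem 2.2.* It remains to remove the labels. We have
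$$\operatorname{Ent}(O)=\operatorname{Ent}_{k,l}+\operatorname{Ent}(\text{labels}\mid z_I).$$
Conditioning on the whole configuration decreases the last term and turns it into a constant determined by $\chi$. So this term is at least $-C$.

For an upper bound, compare the law of each label with the probability density proportional to $\sigma^2(1+|m|^2)^{-2}e^{-|\log\sigma|}$, taken with respect to $\sigma^{-3}dm\,d\sigma$. The Gibbs inequality gives
$$\operatorname{Ent}(Y)\le C\,\mathbb E\big[1+\hat e+|\log a|\big],$$
where $\hat e$ and $a$ refer to the labelled cell.

Integrate Lemma 3.7 from $t_1$ to $t_2$. Use the lower bound at $t_1$ and the upper bound at $t_2$. We obtain the inequality of the theorem with
$$\varepsilon_k=C\int_0^{t_*}\Phi_k\,dt+\frac CN\sum_{j=k}^{k+1}\mathbb E\big[1+\hat e_j+|\log a_j|\big](t_2),\qquad 2\le k\le J-2,$$
where $j$ indexes cells.

By (3.1), the average over $k$ of $\int\mathcal D_k\,dt$ is at most $Cn/(N\gamma)$. The average of the second term is at most $Cn/N$, and (2.2) implies $n/N\le n^{-1/2}$ for large $N$. Jensen's inequality now gives (2.6). ∎

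### 3.4 The One Block Estimate (Theorem 3.4)

Fix a cell $R$, and let $\langle\cdot\rangle$ denote the average over its sites. For $\varphi\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ put
$$\kappa=\langle\varphi\cdot(\nabla e-\hat b)\rangle,\qquad\Xi_\varphi=\vartheta\,\langle\operatorname{div}\varphi\rangle-\kappa.$$
The field
$$Z_i=\frac\vartheta n\big(\varphi(z_i)-\langle\varphi\rangle\big)-\frac{\kappa\,(z_i-\hat z)}{2(n-1)},\qquad i\in R,$$
preserves $\hat z$ and $\hat e$.

Let $q(\hat z,\hat e)\ge0$ be smooth, compactly supported in $\mathcal U$, and equal to one on $\mathcal K$. On its support, (3.6) and (3.8) give
$$|Z|+|\nabla\Xi_\varphi|\le Cn^{-1/2},\qquad|\Xi_\varphi|\le C,\qquad\operatorname{div}Z=\Xi_\varphi+O(1/n),\qquad|w|\ge c\sqrt n.$$
Here the constants depend on $q$ and $\varphi$. Integrating by parts along $q\,\Xi_\varphi Z$, we find
$$\mathbb E\big[q\,\Xi_\varphi^2\big]\le C(1+\sqrt D)/n,$$
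where $D$ belongs to a window containing $R$. By (3.1) and (2.2), the average of this bound over cells and times tends to zero.

The quantity $\hat\tau-P$ is bounded on $\mathcal K$. It is therefore enough to prove the following deterministic statement. Along any sequence of configurations with $n\to\infty$, with $(\hat z,\hat e)\in\mathcal K$, and with $\Xi_\varphi\to0$ for every $\varphi$ in a countable dense family, we have $\hat\tau-P(\hat r,s(\hat z,\hat e))\to0$.

The empirical measures of such configurations have bounded second moments. Along a subsequence they converge weakly to a probability measure $\mu$, while $\hat b\to b$ and $\vartheta\to\theta>0$. The limit satisfies
$$\int\big(\theta\operatorname{div}\varphi-\varphi\cdot(\nabla e-b)\big)d\mu=0$$
for all $\varphi$. This means that $e^{(e-b\cdot z)/\theta}\mu$ has zero distributional gradient, so $\mu=\nu_{b,\theta}$.

No energy is lost in this limit. Indeed, $\hat z$ converges to the mean $z_\mu$ of $\mu$, and
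$$\big\langle(z-\hat z)\cdot(\nabla e(z)-\nabla e(\hat z))\big\rangle=\frac{2(n-1)}n\vartheta\ \longrightarrow\ 2\theta=\int(z-z_\mu)\cdot(\nabla e(z)-\nabla e(z_\mu))\,d\mu.$$
The integrands are bounded below by $c|z-\hat z|^2$, so the second moments are uniformly integrable. Hence $\hat e\to\int e\,d\mu$. It follows that $P(\hat r,s(\hat z,\hat e))\to b_1=\lim\hat\tau$. ∎

### 3.5 Entropy and Energy Bounds

We first comment on the regularity used above, which is needed only for fixed $N$. By the Feynman–Kac formula, $f_t$ is a constant times the average of $f_0$ along the reversed stochastic flow. Since $S$ conserves $H$, the quantity $\sqrt{1+H}$ evolves along this flow with a drift of linear growth and a bounded diffusion coefficient. By (2.1), the moments of the derivatives of the flow grow at most like $e^{C|z|}$, while $f_0$ and its derivatives have Gaussian decay. Thus $f_t$ is positive, smooth, and rapidly decreasing with all its derivatives.

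The singularities at $a=0$ have order at most $a^{-2}$ and lie on a subspace of codimension $2(n-1)$. They produce no boundary terms. To differentiate an entropy, one uses $\log(g+\epsilon)$ in place of $\log g$ and lets $\epsilon\to0$. This multiplies the gradients by $g/(g+\epsilon)\le1$, and preserves the cancellations and the signs in Lemma 3.7.

**Lemma 3.8.** *The bounds (3.1) hold.*

*Proof.* The noise conserves $H$ and $\sum_ir_i$. Moreover $LH=\tau p_N$ and $L\sum_ir_i=p_N$. As in [EO], we subtract the work of the force:
$$\frac d{dt}\,\mathbb E\Big[H-\tau(t)\sum_ir_i\Big]\le-\tau'(t)\,\mathbb E\sum_ir_i+N(\lambda_-T_-+\lambda_+T_+).$$
For every $\epsilon>0$ we have $|\sum_ir_i|\le\epsilon H+C_\epsilon N$. Gronwall's inequality gives $\mathbb EH\le CN$.

The operator $L$ preserves Lebesgue measure, so
$$\frac d{dt}\operatorname{Ent}(f_t)\ge N\gamma\sum_kD_k-N(\lambda_-+\lambda_+).$$
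We have $\operatorname{Ent}(f_0)\ge-CN$, and the energy bound gives $\operatorname{Ent}(f_t)\le CN$. This proves the second bound in (3.1). It also shows that $\operatorname{Ent}(f_t)\ge-CN$.

Finally, if $i,i'$ are two distinct sites of a cell, then $a^{-1}\le C\sqrt n/|z_i-z_{i'}|$. Consequently $\int a^{-1}e^{-n\hat e}\le C^n$, the integral being taken over the variables of the cell. By the Gibbs inequality and subadditivity,
$$-CN\le\operatorname{Ent}(f_t)\le\sum_k\mathbb E\log a_k+\mathbb EH+CN.$$
Since $\log^+a_k\le\hat e_k$, the third bound follows. ∎
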